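\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem*{main}{Main Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\AD}{\mathcal A}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Critical Moser--Trudinger inequalities for systems]{The critical case of Moser--Trudinger inequalities for systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the logarithmic Hardy--Littlewood--Sobolev and Moser--Trudinger inequalities for systems with finitely or infinitely many components and couplings of arbitrary sign. It settles the borderline case for singular Liouville systems. It also answers the question, left open by Ricciardi and Suzuki, whether the mean field functional of two-dimensional turbulence is bounded below at the extremal parameter. The answer is negative in general, and we characterize the measures for which it is positive.
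\end{abstract}

\maketitle

\section{Introduction}

On a closed surface $(\Sigma,g)$ of area one, the functional
$\frac12\int_\Sigma|\nabla u|^2-\lambda\log\int_\Sigma e^u$
is bounded below on functions of mean zero exactly when $\lambda\le 8\pi$ (\cite{M}, \cite{F}). The endpoint is included. This fact, and its analogue for Toda systems, underlie the study of critical minimizers by Ding--Jost--Li--Wang \cite{DJLW} and Li--Li \cite{LL}. For two standard generalizations it has not been known whether the endpoint is included.

The first is the functional of a Liouville system. Let $(a_{ik})$ be a positive definite symmetric $N\times N$ matrix with inverse $(a^{ik})$, let $\mu_i>0$, and let $h_i=\prod_{j=1}^\ell d(\cdot,p_j)^{\beta_j(i)}$ with distinct points $p_j$ and exponents $\beta_j(i)>-2$. For $u_i\in H^1(\Sigma)$ of mean zero, put
\begin{equation}\label{liou}
J_\mu(u)=\frac12\sum_{i,k}a^{ik}\int_\Sigma\nabla u_i\cdot\nabla u_k-\sum_i\mu_i\log\int_\Sigma h_ie^{u_i}.
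\end{equation}
With $\beta_0=0$, the natural condition for a lower bound is
\begin{equation}\label{cond}
4\pi\sum_{i\in I}(2+\beta_j(i))\mu_i\ \ge\sum_{i,k\in I}a_{ik}\mu_i\mu_k
\quad\text{for all } I\subset\{1,\dots,N\},\ 0\le j\le\ell .
\end{equation}
For $\ell=0$ and $a_{ik}\ge0$ it goes back to Chipot--Shafrir--Wolansky \cite{CSW} and Wang \cite{W}. Shafrir--Wolansky \cite{SW1}, \cite{SW2} proved its sufficiency in that case, equality allowed. They worked with the dual inequality, which extends that of Carlen--Loss \cite{CL} and Beckner \cite{Be}, and they also allowed matrices that are nonnegative inside diagonal blocks and nonpositive outside them. Jost--Wang \cite{JW} treated the Toda system, and Battaglia--Malchiodi \cite{BM} the singular $SU(3)$ Toda system. For a general matrix, Battaglia \cite{Ba} showed that \eqref{cond} is necessary, that the strict inequalities are sufficient, and that equality is allowed if $a_{ik}\le0$ for $i\ne k$. These results leave out the case of equality already for $N=3$, $\ell=0$ and $a_{12},a_{23}>0>a_{13}$.

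The second is the functional of Sawada--Suzuki \cite{SS} for point vortices whose intensities are distributed by a Borel probability measure $\PP\ne\delta_0$ on $[-1,1]$:
\begin{equation}\label{turb}
J_\lambda(u)=\frac12\int_\Sigma|\nabla u|^2-\lambda\int_{[-1,1]}\Big(\log\int_\Sigma e^{\alpha u}\Big)d\PP(\alpha),\qquad\int_\Sigma u=0 .
\end{equation}
Let $\bar\lambda$ be the supremum of the $\lambda$ for which $J_\lambda$ is bounded below. After the blow-up analysis of Ohtsuka--Ricciardi--Suzuki \cite{ORS}, Ricciardi--Suzuki \cite{RS} computed $\bar\lambda$ and left open whether $J_{\bar\lambda}$ is bounded below. It is bounded below if $\PP$ has finite support (\cite{SW1}, \cite{SW2}, \cite{OS}). Suzuki--Takahashi--Zhang \cite{STZ} obtained a lower bound for certain one-sided measures, under additional hypotheses on the blow-up.

To our knowledge both problems have remained open. We solve them by means of one theorem about the dual functional.

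Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge1$, with distance $d$ and volume measure $dx$ normalized to have mass one. Let $(S,\mu)$ be a measure space, the space of species, with $0<T:=\mu(S)<\infty$. Let $a(s,t)$ be a bounded symmetric measurable function on $S\times S$. No sign or definiteness is assumed. Take distinct points $p_1,\dots,p_\ell\in M$, where $\ell\ge0$, and bounded measurable functions $\beta_1,\dots,\beta_\ell$ on $S$. Put $\beta_0=0$ and $h_s=\prod_{j=1}^\ell d(\cdot,p_j)^{\beta_j(s)}$. Let $\AD$ be the set of jointly measurable families $\rho=(\rho_s)_{s\in S}$ of probability densities on $M$ with $\int_S\int_M\rho_s\log^+\rho_s<\infty$. On $\AD$ we consider
\begin{equation}\label{F}
\begin{split}
F(\rho)={}&\int_S\int_M\rho_s\log\frac{\rho_s}{h_s}\,dx\,d\mu(s)\\
&+\iint_{S\times S}a(s,t)\iint_{M\times M}\rho_s(x)\rho_t(y)\log d(x,y)\,dx\,dy\,d\mu(s)\,d\mu(t).
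\end{split}
\end{equation}

Let $\TT$ be the set of measurable $\theta:S\to[0,1]$, and write $\|\cdot\|$ for the norm of $L^1(\mu)$. Define
$$
q(\theta)=\iint a(s,t)\theta(s)\theta(t)\,d\mu\,d\mu,\qquad
\Lambda_j(\theta)=\int(n+\beta_j)\theta\,d\mu-q(\theta).
$$
A \emph{monotone path} is a family $\gamma(\tau)\in\TT$, $0\le\tau\le T$, which is nondecreasing in $\tau$ and satisfies $\|\gamma(\tau)\|=\tau$. Put $\psi(t)=\log^+(1/t)$ for $t>0$ and $\psi(t)=+\infty$ for $t\le0$, and let
$$
\Theta=\max_{0\le j\le\ell}\ \sup_\gamma\int_0^T\psi\big(\Lambda_j(\gamma(\tau))\big)\,d\tau ,
$$
where $\gamma$ runs over all monotone paths.

\begin{main}
The functional $F$ is bounded below on $\AD$ if and only if $\Theta<\infty$. More precisely,
\begin{equation}\label{two}
\tfrac12\Theta-C\ \le\ -\inf_{\AD}F\ \le\ C(\Theta+1),
\end{equation}
where $C$ depends only on $(M,g)$, the points $p_j$, and an upper bound for $T$, $\sup|a|$ and $\sup|\beta_j|$.
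\end{main}

For finitely many species the condition is algebraic.

\begin{cor}\label{c1}
Let $S=\{1,\dots,N\}$ with $\mu(\{i\})>0$, so that $\TT=[0,1]^N$, and let $(a_{ik})$ be any real symmetric matrix.

{\rm(i)} $F$ is bounded below if and only if each $\Lambda_j$ is nonnegative on $[0,1]^N$ and vanishes identically on no segment $[\theta,\theta']\subset[0,1]^N$ with $\theta\le\theta'$, $\theta\ne\theta'$.

{\rm(ii)} If all $a_{ii}\ge0$, this holds if and only if, for all $j$ and $I\subset S$, we have $\Lambda_j(1_I)\ge0$, and $a_{ii}+\Lambda_j(1_{I\setminus\{i\}})>0$ whenever $i\in I$ and $\Lambda_j(1_I)=0$.
\end{cor}

The condition in (ii) is the one found by Shafrir--Wolansky for nonnegative matrices and $\ell=0$.

\begin{cor}\label{c2}
For every positive definite matrix, the functional \eqref{liou} is bounded below if and only if \eqref{cond} holds.
\end{cor}

Let $\alpha^*$ be the nonincreasing function on $(0,1)$ whose distribution is $\PP$, and put
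$$
\Phi_+(\tau)=\int_0^\tau\alpha^*,\qquad \Phi_-(\tau)=\int_{1-\tau}^1\alpha^*,\qquad
W_\pm(\tau)=8\pi\tau-\lambda\Phi_\pm(\tau)^2 .
$$

\begin{cor}\label{c3}
The functional \eqref{turb} is bounded below if and only if
\begin{equation}\label{szego}
\int_0^1\psi(W_+(\tau))\,d\tau+\int_0^1\psi(W_-(\tau))\,d\tau<\infty .
\end{equation}
In particular:

{\rm(i)} If $\PP$ is the sum of finitely many atoms and a measure whose density is a step function, then $J_{\bar\lambda}$ is bounded below.

{\rm(ii)} If $\PP=\frac14\delta_1+\frac1{8\alpha^3}1_{[1/4,1/2]}\,d\alpha$, then $\bar\lambda=32\pi$ and $J_{\bar\lambda}$ is not bounded below.
\end{cor}

\begin{cor}\label{c4}
Define $F$ on $\R^n$ by \eqref{F}, with $\ell=0$, Lebesgue measure and the Euclidean distance, for families satisfying $\int_S\int\rho_s(\log^+\rho_s+\log(2+|x|))<\infty$. Then $F$ is bounded below if and only if $\Lambda_0(1)=0$ and $\Theta<\infty$.
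\end{cor}

We do not study the exact values of the infima, or whether they are attained.

The method resembles in outline that of Li--Li \cite{LL}; see also \cite{L}. They bound the energy on the neck around a bubble by the capacity of an annulus, which makes a description of the neck unnecessary, and then compare the bound with explicit test functions. If $\bar u(r)$ denotes the mean of $u$ on the circle of radius $r$, the capacity bound says that
$$
\frac12\int_{r<|x|<2r}|\nabla u|^2-\xi\cdot\big(\bar u(r)-\bar u(2r)\big)\ge-\frac{|\xi|^2}{4\pi}\log2
$$
for every charge $\xi\in\R^N$. In our variables, such an annulus around a portion $\theta$ of the species releases the energy $q(\theta)\log2$, however that portion is arranged inside. After adding the entropy needed to cross it, the net price of the annulus is $\Lambda_j(\theta)\log2$.

In Section 3 we charge this price at all dyadic scales and locations at once. Only boundedly many necks carry substantial mass. What this price does not account for is the entropy of the mass that leaks out along a neck, and Section 4 shows that it is controlled by $\Theta$. In Sections 5 and 6 we construct test functions that leak slowly enough to recover $\frac12\Theta$. The corollaries are proved in Section 7. Three further ingredients are borrowed: averaging over translated dyadic grids is the device of Garnett--Jones \cite{GJ}, Lemma \ref{light} uses the Jensen argument of Brezis--Merle \cite{BrM}, and the duality in Section 7 is the one used in \cite{SW1} and \cite{RS}.

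\section{Review of known results}

Throughout, $\kappa=\log2$ and $0\log0=0$. We fix $A\ge n$ which bounds $T$, $\sup|a|$ and all $\sup|\beta_j|$. Until Section 7, the constants $C$ and $O(1)$ depend only on $(M,g)$, the points $p_j$ and $A$. Functions on $S$ that agree almost everywhere are identified.

The first result is a form of Jensen's inequality.

\begin{prop}[Gibbs inequality]\label{gibbs}
Let $X\subset M$ be measurable, $f\ge0$ and $m=\int_Xf>0$. If $f\log f$ and $fV$ are integrable on $X$, then
$$
\int_Xf\log f-\int_XfV\ge m\log m-m\log\int_Xe^V,
$$
with equality when $f$ is a multiple of $e^V$.
\end{prop}

The next two results are needed only for the corollaries.

\begin{prop}[\cite{A}, \cite{F}]\label{green}
On a closed surface $\Sigma$, the Green function satisfies $G(x,y)=-\frac1{2\pi}\log d(x,y)+O(1)$. If $u\in H^1(\Sigma)$, then $e^{|u|}\in L^r$ for all $r<\infty$. If $\sigma\in L^r(\Sigma,\R^N)$ for some $r>1$, then
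$$
\min_u\Big(\frac12\int|\nabla u|^2-\int\sigma\cdot u\Big)=-\frac12\iint G(x,y)\,\sigma(x)\cdot\sigma(y),
$$
the minimum being taken over $u\in H^1(\Sigma,\R^N)$ of mean zero.
\end{prop}

\begin{prop}[\L ojasiewicz inequality, {\cite[\S2.6]{BCR}}]\label{loj}
Let $P$ be a polynomial whose zero set $Z$ in $[0,1]^N$ is nonempty. There are $c,b>0$ such that $|P|\ge c\dist(\cdot,Z)^b$ on $[0,1]^N$.
\end{prop}

We add some elementary observations. For $\rho\in\AD$ let $f=\int_S\rho_s\,d\mu$, so that $\int_Mf=T$. By Jensen's inequality,
\begin{equation}\label{merge}
\int_S\int_M\rho_s\log\rho_s\ge\int_Mf\log f-T\log T .
\end{equation}
Hence $f\log f$ is integrable. Apply $uv\le u\log^+u+e^v$ with $u=f(x)$ and $v=\frac n2\log^+(1/d(x,y))$. This gives
\begin{equation}\label{finite}
\sup_{y\in M}\int_Mf(x)\,|\log d(x,y)|\,dx<\infty ,
\end{equation}
so all the integrals in \eqref{F} converge absolutely.

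With $B=4A^2$ we have
\begin{equation}\label{lip}
|\Lambda_j(\theta)-\Lambda_j(\theta')|\le B\|\theta-\theta'\|\qquad\text{for }\theta,\theta'\in\TT .
\end{equation}
A monotone path satisfies $\|\gamma(\tau)-\gamma(\tau')\|=|\tau-\tau'|$, so $\Lambda_j\circ\gamma$ is Lipschitz. Every finite chain $\theta_0\ge\dots\ge\theta_K$ in $\TT$ lies on a monotone path, namely the polygon through $0,\theta_K,\dots,\theta_0,1$, parametrized by the norm. In particular, if $\Lambda_j(\theta)<0$ for some $\theta$, then $\Lambda_j$ is negative on an interval of some path. Thus
\begin{equation}\label{nonneg}
\Theta<\infty\quad\Longrightarrow\quad\Lambda_j\ge0\text{ on }\TT\text{ for all }j .
\end{equation}

\section{The lower bound for light cubes}

Fix a smooth embedding of $M$ into $(0,1)^D$ for some $D$. Then $d(x,y)$ is comparable to $|x-y|_\infty$. Integrals over subsets of $\R^D$ are understood as integrals over their intersections with $M$.

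For $\omega\in[0,1)^D$, the cube $\omega+[-1,1)^D$ contains $M$. We call it the root. From now on a \emph{cube} is the root or one of the half-open cubes obtained from it by repeated bisection. A cube of generation $k\ge0$ has side $2^{1-k}$ and $2^D$ children, and it meets $M$ in a set of measure at most $C2^{-nk}$. Let $\nu_\omega(x,y)$ be the number of cubes that contain both $x$ and $y$.

\begin{lemma}\label{grid}
For distinct $x,y\in M$,
$$
\kappa\,\nu_\omega(x,y)\le-\log d(x,y)+C,\qquad
\kappa\int_{[0,1)^D}\nu_\omega(x,y)\,d\omega=-\log d(x,y)+O(1).
$$
\end{lemma}

\begin{proof}
Let $r=|x-y|_\infty<1$, and let $K\ge1$ be the largest integer with $2^{K-1}r<1$. Then $\kappa K=-\log d(x,y)+O(1)$. No cube of generation greater than $K$ contains both points, so $\nu_\omega\le K+1$. For $1\le k\le K$, the cubes of generation $k$ belong to the grid $\omega+2^{1-k}\mathbb Z^D$. This grid separates $x$ from $y$ for a set of $\omega$ of measure at most $D2^{k-1}r$. These measures add up to at most $2D$, so the mean of $\nu_\omega$ is at least $K+1-2D$.
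\end{proof}

Fix $\rho\in\AD$, and let $f$ be as in Section 2. For a cube $Q$ put
$$
\theta_Q(s)=\int_Q\rho_s,\qquad m_Q=\|\theta_Q\|=\int_Qf,\qquad\beta_Q=\sum_{j\ge1:\ p_j\in Q}\beta_j .
$$
By \eqref{finite} and Lemma \ref{grid},
\begin{equation}\label{sums}
\sum_Qm_Q^2=\iint f(x)f(y)\nu_\omega(x,y)<\infty,\qquad
\sum_{Q\ni p_j}m_Q=\int f\,\nu_\omega(\cdot,p_j)<\infty .
\end{equation}
In \eqref{F}, replace $-\log d$ by $\kappa\nu_\omega$, both in the interaction and in $\log h_s$. The result is
\begin{equation}\label{Fw}
F_\omega=\int_S\int_M\rho_s\log\rho_s+\kappa\sum_Q\Big(\int\beta_Q\theta_Q\,d\mu-q(\theta_Q)\Big),
\end{equation}
and the series converges absolutely by \eqref{sums}. The error in the second formula of Lemma \ref{grid} is bounded on both sides. Therefore, whatever the signs of $a$ and $\beta_j$, Fubini's theorem gives
\begin{equation}\label{avg}
F(\rho)=\int_{[0,1)^D}F_\omega\,d\omega+O(1).
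\end{equation}
It suffices to bound $F_\omega$ from below uniformly in $\omega$, so we fix $\omega$.

Let $\eta=n/(2A)\le\frac12$. Call a cube $Q$ \emph{heavy} if it is the root, or contains one of the points $p_j$, or has $m_Q>\eta$. Ancestors of heavy cubes are heavy. Call a cube \emph{light} if it is not heavy but its parent is. The light cubes are pairwise disjoint, and every cube that is not heavy lies in exactly one of them. By \eqref{sums}, only finitely many cubes have $m_Q>\eta$. Hence the light cubes cover $M\setminus\{p_1,\dots,p_\ell\}$, and $\sum_{Q\text{ heavy}}m_Q<\infty$.

\begin{lemma}\label{light}
If $L$ is a light cube of generation $k$, then
$$
\int_Lf\log f-\kappa\sum_{Q\subset L}q(\theta_Q)\ge m_L\log m_L+n\kappa k\,m_L-Cm_L .
$$
\end{lemma}

\begin{proof}
We may assume $m_L>0$. For $x,y\in L$, the number of cubes $Q\subset L$ containing both points is $\nu_\omega(x,y)-k$. Put
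$$
V(x)=\frac{n\kappa}{2m_L}\int_L\big(\nu_\omega(x,y)-k\big)f(y)\,dy .
$$
Since $q(\theta_Q)\le Am_Q^2$ and $A\le n/(2m_L)$,
$$
\kappa\sum_{Q\subset L}q(\theta_Q)\le\frac{n\kappa}{2m_L}\sum_{Q\subset L}m_Q^2=\int_LfV .
$$
The set $\{x:\nu_\omega(x,y)=i+1\}$ lies in a cube of generation $i$. So Jensen's inequality for the probability measure $f\,dy/m_L$ on $L$ gives
$$
\int_Le^V\le\sup_{y\in L}\int_L2^{n(\nu_\omega(x,y)-k)/2}dx
\le C\sum_{i\ge k}2^{n(i+1-k)/2}\,2^{-ni}\le C2^{-nk}.
$$
Now apply Proposition \ref{gibbs}.
\end{proof}

A light cube of generation $k$ lies in exactly $k$ heavy cubes. Each heavy cube is, up to a null set, the union of the light cubes it contains. Thus, writing $k(L)$ for the generation of $L$,
$$
\sum_{L\text{ light}}k(L)\,m_L=\sum_{Q\text{ heavy}}m_Q .
$$
Also $\beta_Q=0$ unless $Q$ is heavy. Insert \eqref{merge} into \eqref{Fw} and sum Lemma \ref{light} over all light cubes. We obtain
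\begin{equation}\label{red}
F_\omega\ge\kappa\sum_{Q\text{ heavy}}\Lambda_Q-\sum_{L\text{ light}}m_L\log\frac1{m_L}-C,
\end{equation}
where $\Lambda_Q=\int(n+\beta_Q)\theta_Q\,d\mu-q(\theta_Q)$.

\section{The lower bound for necks}

In this section we assume $\Theta<\infty$, so that $\Lambda_j\ge0$ by \eqref{nonneg}. Let $H=2^D+eA$. The function $t\log(H/t)$ is nonnegative and increasing on $[0,A]$.

\begin{lemma}\label{neck}
Let $0\le j\le\ell$, let $\theta_0\ge\theta_1\ge\cdots\ge\theta_{K+1}$ be elements of $\TT$, and put $\delta_i=\|\theta_i-\theta_{i+1}\|$. Then
$$
\sum_{i=0}^K\delta_i\log\frac H{\delta_i}\le\kappa\sum_{i=0}^K\Lambda_j(\theta_i)+\Theta+C,
$$
with $C$ independent of $K$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the polygonal path through the $\theta_i$. The intervals $I_i=(\|\theta_{i+1}\|,\|\theta_i\|)$ are disjoint and have length $\delta_i$. Write $\lambda_i=\Lambda_j(\theta_i)\ge0$. By \eqref{lip}, $\Lambda_j(\gamma(\tau))\le\lambda_i+B\delta_i$ on $I_i$. If $\delta_i>0$, it follows that
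\begin{align*}
\delta_i\log\frac H{\delta_i}
&=\delta_i\log\frac1{\lambda_i+B\delta_i}+\delta_i\log(HB)+\delta_i\log\Big(1+\frac{\lambda_i}{B\delta_i}\Big)\\
&\le\int_{I_i}\psi\big(\Lambda_j(\gamma(\tau))\big)\,d\tau+\delta_i\log(HB)+\frac{\lambda_i}B .
\end{align*}
Sum over $i$, and use $\sum\delta_i\le T$ and $1/B\le\kappa$.
\end{proof}

Choose $k_0\ge1$, depending only on the points $p_j$, such that no cube of generation $k_0$ contains two of them. A \emph{neck of type $j$} is a finite or infinite sequence of heavy cubes $Q_0\supset Q_1\supset\cdots$ of generation at least $k_0$, each a child of the preceding one, which all contain $p_j$ if $j\ge1$, and contain none of the points if $j=0$. On such a neck $\Lambda_{Q_i}=\Lambda_j(\theta_{Q_i})$.

\begin{lemma}\label{count}
The heavy cubes of generation at least $k_0$ can be partitioned into at most $\ell+T/\eta$ necks.
\end{lemma}

\begin{proof}
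For each $j\ge1$, those containing $p_j$ form one neck. The others form a finite family $\mathcal F$ of cubes with $m_Q>\eta$. A cube lying between two members of $\mathcal F$ belongs to $\mathcal F$. The minimal members of $\mathcal F$ are disjoint, so there are at most $T/\eta$ of them. Take them one after another, and join to each all of its ancestors in $\mathcal F$ that have not yet been used. At each stage the set of used cubes is closed under taking ancestors in $\mathcal F$. So each step produces a neck of type $0$, and these necks exhaust $\mathcal F$.
\end{proof}

Consider one of these necks, and put $\theta_i=\theta_{Q_i}$. If it ends at $Q_K$, put $\theta_{K+1}=0$. The light children of $Q_i$ are disjoint from $Q_{i+1}$, so their total mass $m$ is at most $\delta_i=\|\theta_i-\theta_{i+1}\|$. There are at most $2^D$ of them. By concavity of the logarithm,
$$
\sum_{L\text{ light child of }Q_i}m_L\log\frac1{m_L}\le m\log\frac{2^D}m\le\delta_i\log\frac H{\delta_i}.
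$$
Apply Lemma \ref{neck}, letting $K\to\infty$ if the neck is infinite. We get
\begin{equation}\label{oneneck}
\sum_i\ \sum_{L\text{ light child of }Q_i}m_L\log\frac1{m_L}\le\kappa\sum_i\Lambda_{Q_i}+\Theta+C .
\end{equation}

The cubes of generation at most $k_0$ are bounded in number, and each contributes $O(1)$ to the right side of \eqref{red}. Every light cube of higher generation is a child of a cube in exactly one neck. Adding \eqref{oneneck} over the necks of Lemma \ref{count}, we conclude from \eqref{red} that
$$
F_\omega\ge-(\ell+T/\eta)(\Theta+C)-C .
$$
With \eqref{avg}, this proves the second inequality in \eqref{two}.

\section{Test functions for case 1}

It remains to prove that, for each $j$ and each monotone path $\gamma$,
\begin{equation}\label{goal}
\inf F\le-\frac12\int_0^T\psi\big(\Lambda_j(\gamma(\tau))\big)\,d\tau+C .
\end{equation}
We shall use only bounded densities. Fix $j$. There are two possibilities.

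\smallskip
\noindent{\bf Case 1:} $\Lambda_j(\theta)<0$ for some $\theta\in\TT$.

\noindent{\bf Case 2:} $\Lambda_j\ge0$ on $\TT$.
\smallskip

The same family of test functions serves in both. Choose a point $p_0$ different from $p_1,\dots,p_\ell$. Choose $r_0>0$ smaller than the injectivity radius and than half of each distance between two of the points $p_0,\dots,p_\ell$. For $i\ge0$ let
$$
U_i=\{x:\ 2^{-i-1}r_0\le d(x,p_j)<2^{-i}r_0\},
$$
and let $|U_i|$ be its measure. Given a chain $1=\theta_0\ge\theta_1\ge\dots\ge\theta_{K+1}=0$ in $\TT$, put
$$
\phi_i=\theta_i-\theta_{i+1},\qquad\rho_s=\sum_{i=0}^K\phi_i(s)\frac{1_{U_i}}{|U_i|}.
$$
Since $\sum\phi_i=1$, this is a bounded element of $\AD$.

\begin{lemma}\label{test}
Uniformly in $K$ and in the chain,
$$
F(\rho)=\kappa\sum_{k=1}^K\Lambda_j(\theta_k)+\sum_{i=0}^K\int_S\phi_i\log\phi_i\,d\mu+O(1).
$$
\end{lemma}

\begin{proof}
We have $\log|U_i|=-n\kappa i+O(1)$, and $\log h_s=-\kappa i\beta_j(s)+O(1)$ on $U_i$. Since $\sum_ii\phi_i=\sum_{k=1}^K\theta_k$, the first term of \eqref{F} equals
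$$
\sum_{i=0}^K\int\phi_i\log\phi_i\,d\mu+\kappa\sum_{k=1}^K\int(n+\beta_j)\theta_k\,d\mu+O(1).
$$
Let $i\le i'$. On $U_i\times U_{i'}$ we have $d\le2^{1-i}r_0$. On the other hand, for every $y\in M$,
$$
\int_{U_i}\log^+\frac{2^{-i}}{d(x,y)}\,dx\le C2^{-ni}\le C|U_i| .
$$
So the mean of $\log d$ over $U_i\times U_{i'}$ is $-\kappa\min(i,i')+O(1)$. Finally,
$$
\sum_{i,i'}\min(i,i')\,\phi_i(s)\phi_{i'}(t)=\sum_{k=1}^K\theta_k(s)\theta_k(t).
$$
Hence the second term of \eqref{F} equals $-\kappa\sum_{k=1}^Kq(\theta_k)+O(1)$.
\end{proof}

In case 1, take $\theta_1=\dots=\theta_K=\theta$. Since $\phi_i\log\phi_i\le0$, we get $F(\rho)\le\kappa K\Lambda_j(\theta)+C$, which tends to $-\infty$ with $K$. So \eqref{goal} holds.

\section{Test functions for case 2}

Assume $\Lambda_j\ge0$. Fix a monotone path $\gamma$ and $\epsilon>0$, and put
$$
r(\tau)=\big(\Lambda_j(\gamma(\tau))+\epsilon\big)^{1/2}.
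$$
We first select points on the path whose spacing is adapted to $r$.

\begin{lemma}\label{nodes}
There are points $\tau_0<\dots<\tau_R$ in $[0,T]$, with $R\ge0$, whose gaps $\delta_i=\tau_i-\tau_{i-1}$ satisfy
\begin{gather}
r(\tau_{i-1})\le\delta_i,\quad r(\tau_i)\le\delta_i\qquad(1\le i\le R),\label{sep}\\
\int_0^T\psi\big(r(\tau)^2\big)\,d\tau\le2\sum_{i=1}^R\delta_i\psi(\delta_i)+C .\label{cover}
\end{gather}
\end{lemma}

\begin{proof}
Let $X_1=[0,T]$. If the compact set $X_k$ is nonempty, let $z_k$ minimize $r$ on it, and put
$$
X_{k+1}=\{\tau\in X_k:\ |\tau-z_k|\ge r(\tau)\}.
$$
For $k<k'$ we have $|z_{k'}-z_k|\ge r(z_{k'})\ge r(z_k)\ge\sqrt\epsilon$. So the process stops after finitely many steps. Let $P=\{\tau_0<\dots<\tau_R\}$ be the set of chosen points. The last inequality gives \eqref{sep}.

Every $\tau\in[0,T]$ is removed at some step, so $\dist(\tau,P)<r(\tau)$. Hence $\psi(r(\tau)^2)\le2\psi(\dist(\tau,P))$. The integral of $\psi(\dist(\tau,P))$ over each of $[0,\tau_0]$ and $[\tau_R,T]$ is at most $1$. Over a gap of length $\delta$ it is at most
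$$
\delta\psi(\delta)+\delta\int_0^1\log\frac1{\min(v,1-v)}\,dv=\delta\psi(\delta)+(1+\kappa)\delta .
$$
Summing gives \eqref{cover}.
\end{proof}

Fix $i\ge1$ and write $\theta=\gamma(\tau_i)$, $\theta'=\gamma(\tau_{i-1})$. Since $\Lambda_j$ is quadratic, \eqref{sep} gives, for $0\le v\le1$,
\begin{equation}\label{chord}
\begin{split}
\Lambda_j\big((1-v)\theta+v\theta'\big)&=(1-v)\Lambda_j(\theta)+v\Lambda_j(\theta')+v(1-v)\,q(\theta-\theta')\\
&\le(1+A)\delta_i^2 .
\end{split}
\end{equation}
Divide the segment from $\theta$ to $\theta'$ into $w_i=\lceil1/\delta_i\rceil$ equal steps. We use the chain that starts at $\theta_0=1$, passes to $\theta_1=\gamma(\tau_R)$, descends through all these division points to $\theta_K=\gamma(\tau_0)$, and ends at $\theta_{K+1}=0$.

By \eqref{chord} and $w_i\delta_i^2\le\delta_i+\delta_i^2$,
$$
\sum_{k=1}^K\Lambda_j(\theta_k)\le\Lambda_j(\theta_1)+(1+A)\sum_{i=1}^Rw_i\delta_i^2\le C .
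$$
On the $i$-th segment each of the $w_i$ increments $\phi$ satisfies $\phi\le1/w_i$ and $\|\phi\|=\delta_i/w_i$. Together they contribute at most $-\delta_i\log w_i\le-\delta_i\psi(\delta_i)$ to $\sum\int\phi\log\phi\,d\mu$. The first and last increments of the chain contribute at most zero. By Lemma \ref{test} and \eqref{cover},
$$
F(\rho)\le-\sum_{i=1}^R\delta_i\psi(\delta_i)+C\le-\frac12\int_0^T\psi\big(\Lambda_j(\gamma(\tau))+\epsilon\big)\,d\tau+C .
$$
The constant does not depend on $\epsilon$ or $\gamma$. Letting $\epsilon\downarrow0$, we obtain \eqref{goal} by monotone convergence. The first inequality in \eqref{two} follows, and the Main Theorem is proved.

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{c1}]
(i) The condition is necessary. Indeed $\Theta<\infty$ forces $\Lambda_j\ge0$ by \eqref{nonneg}, and a segment of zeros as in the statement is part of a monotone path with infinite integral.

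Conversely, assume the condition and fix $j$. Let $Z\ni0$ be the zero set of $\Lambda_j$ in $[0,1]^N$. The cube is the disjoint union of its $3^N$ relatively open faces. Let $\Gamma$ be a face that contains a point $z_\Gamma\in Z$, and let $Y$ be the linear space parallel to $\Gamma$. Since $z_\Gamma$ is an interior minimum of $\Lambda_j|_\Gamma$, we have $\Lambda_j(z_\Gamma+v)=-q(v)$ for $v\in Y$, and $q\le0$ on $Y$. The zeros of this semidefinite form make up a subspace $Y_\Gamma\subset Y$, and $Z\cap\Gamma\subset z_\Gamma+Y_\Gamma$.

The space $Y_\Gamma$ contains no nonzero vector $v\ge0$. Otherwise $\Lambda_j$ would vanish on the segment $[z_\Gamma,z_\Gamma+\epsilon v]\subset\Gamma$ for small $\epsilon$. By compactness there is $c>0$ such that $\dist(v,Y_\Gamma)\ge2c\|v\|$ for all $v\ge0$ and all these faces.

Given a monotone path $\gamma$, put $g_\Gamma(\tau)=\dist(\gamma(\tau),z_\Gamma+Y_\Gamma)$, and let $\tau_\Gamma$ minimize $g_\Gamma$. One of the two vectors $\pm(\gamma(\tau)-\gamma(\tau_\Gamma))$ is nonnegative, so
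$$
2g_\Gamma(\tau)\ge g_\Gamma(\tau)+g_\Gamma(\tau_\Gamma)\ge2c|\tau-\tau_\Gamma| .
$$
Thus $\dist(\gamma(\tau),Z)\ge c\min_\Gamma|\tau-\tau_\Gamma|$. By Proposition \ref{loj},
$$
\Lambda_j(\gamma(\tau))\ge c'\min_\Gamma|\tau-\tau_\Gamma|^b,
$$
with $c',b>0$ independent of $\gamma$. The minimum involves at most $3^N$ points, so $\Theta<\infty$.

(ii) Now $\Lambda_j$ is concave in each variable separately. So it is nonnegative on the cube if and only if it is nonnegative at the vertices. In that case, if it vanishes at a point of a relatively open face, it vanishes on the whole closed face, as one sees by moving one coordinate at a time. Hence either $Z$ is a set of vertices, or it contains an edge. Finally, $\Lambda_j$ vanishes on the edge from $1_{I\setminus\{i\}}$ to $1_I$ exactly when it vanishes at both ends and $a_{ii}=0$.
\end{proof}

We now pass to the Moser--Trudinger form. Let $M=\Sigma$ be a closed surface of area one, let $\alpha:S\to\R^N$ be bounded and measurable, and assume $\inf\beta_j>-2$ for all $j$. For $u\in H^1(\Sigma,\R^N)$ of mean zero, put
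$$
J(u)=\frac12\int_\Sigma|\nabla u|^2-\int_S\Big(\log\int_\Sigma h_se^{\alpha(s)\cdot u}\Big)d\mu(s).
$$

\begin{prop}\label{dual}
Let $a(s,t)=\alpha(s)\cdot\alpha(t)/(4\pi)$, so that
$$
\Lambda_j(\theta)=\int(2+\beta_j)\theta\,d\mu-\frac1{4\pi}\Big|\int\alpha\theta\,d\mu\Big|^2 .
$$
Then $J$ is bounded below if and only if $\Theta<\infty$.
\end{prop}

\begin{proof}
Let $\AD'\subset\AD$ consist of the families with $\sup_s\|\rho_s\|_{L^r}<\infty$ for some $r>1$. For $\rho\in\AD'$ put $\sigma=\int_S\alpha(s)\rho_s\,d\mu$ and
$$
E(u,\rho)=\frac12\int|\nabla u|^2-\int\sigma\cdot u+\int_S\int_\Sigma\rho_s\log\frac{\rho_s}{h_s}.
$$
By Proposition \ref{green}, $\min_uE(u,\rho)=F(\rho)+O(1)$, uniformly in $\rho$. By Proposition \ref{gibbs}, $E(u,\rho)\ge J(u)$, with equality for
$$
\rho_s=h_se^{\alpha(s)\cdot u}\Big/\int h_se^{\alpha(s)\cdot u}.
$$
This family belongs to $\AD'$. Indeed the $h_s$ are bounded in some $L^r$ with $r>1$, the exponentials are bounded in every $L^r$, and the denominators are bounded away from zero by Jensen's inequality. Hence $\inf J=\inf_{\AD'}F+O(1)$. The test functions of Sections 5 and 6 lie in $\AD'$, so \eqref{two} also holds for $\inf_{\AD'}F$.
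\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Choose a basis $\alpha(1),\dots,\alpha(N)$ of $\R^N$ with Gram matrix $(a_{ik})$, and write $u_i=\alpha(i)\cdot v$. Then $J_\mu(u)=J(v)$, where $S=\{1,\dots,N\}$ and $\mu(\{i\})=\mu_i$. The coupling matrix $(a_{ik}/4\pi)$ has positive diagonal entries. By Proposition \ref{dual}, the Main Theorem and Corollary \ref{c1}(ii), $J$ is bounded below exactly when all $\Lambda_j(1_I)\ge0$. This is \eqref{cond}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c3}]
Apply Proposition \ref{dual} with $N=1$, $S=[-1,1]$, $\mu=\lambda\PP$, $\alpha(s)=s$ and $\ell=0$. If $\int\theta\,d\PP=\tau$, then
$$
\Lambda_0(\theta)=\frac\lambda{4\pi}\Big(8\pi\tau-\lambda\Big(\int\alpha\theta\,d\PP\Big)^2\Big),\qquad
\Phi_-(\tau)\le\int\alpha\theta\,d\PP\le\Phi_+(\tau).
$$
So every monotone path satisfies $\Lambda_0(\gamma(\lambda\tau))\ge\frac\lambda{4\pi}\min(W_+(\tau),W_-(\tau))$, and \eqref{szego} implies $\Theta<\infty$.

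Conversely, the functions $1_{(b,1]}+c1_{\{b\}}$, with $b\in[-1,1]$ and $c\in[0,1]$, form a monotone path along which $\int\alpha\theta\,d\PP=\Phi_+(\tau)$. The functions $1_{[-1,b)}+c1_{\{b\}}$ form one along which this integral equals $\Phi_-(\tau)$. Along these two paths $\Lambda_0=\frac\lambda{4\pi}W_\pm$. So $\Theta<\infty$ implies \eqref{szego}.

Let $\lambda_*$ be the infimum of $8\pi\tau/\Phi_\pm(\tau)^2$ over $0<\tau\le1$ and both signs. If $\lambda<\lambda_*$, then $W_\pm\ge8\pi(1-\lambda/\lambda_*)\tau$ and \eqref{szego} holds. If $\lambda>\lambda_*$, then one of $W_\pm$ is negative on an interval. Therefore $\bar\lambda=\lambda_*$, and $W_\pm\ge0$ for $\lambda=\bar\lambda$.

In (i), $\alpha^*$ is piecewise affine, so $W_\pm$ are piecewise polynomial. They vanish identically on no interval, because $\tau$ is not a constant multiple of the square of a polynomial. Hence \eqref{szego} holds at $\bar\lambda$.

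In (ii), $\alpha^*=1$ on $(0,\frac14)$ and $\alpha^*(\tau)=1/(4\sqrt\tau)$ on $(\frac14,1)$. Thus
$$
0\le\Phi_-(\tau)\le\Phi_+(\tau)=\min\big(\tau,\tfrac12\sqrt\tau\big),
$$
and $\bar\lambda=32\pi$. For this value $W_+=0$ on $[\frac14,1]$, so \eqref{szego} fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c4}]
Let $x,y\in\R^n$ correspond to $\xi,\zeta\in S^n$ under stereographic projection from $p_1$. Then
$$
|x-y|=\frac{2|\xi-\zeta|}{|\xi-p_1|\,|\zeta-p_1|},\qquad dx=c_n|\xi-p_1|^{-2n}d\xi .
$$
Define $\tilde\rho$ by $\tilde\rho_s\,d\xi=\rho_s\,dx$. By \eqref{finite}, the admissible families on $\R^n$ correspond exactly to the elements of $\AD$ on $S^n$. Chordal and geodesic distances are comparable. So $F(\rho)$ differs by a bounded amount from the functional \eqref{F} of $\tilde\rho$ on $S^n$, with $\ell=1$ and
$$
\beta_1(s)=2\int_Sa(s,t)\,d\mu(t)-2n .
$$
For this exponent, $\Lambda_1(\theta)=\Lambda_0(1-\theta)-\Lambda_0(1)$.

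If $F$ is bounded below, then $\Lambda_0(1)\ge0$ and $-\Lambda_0(1)=\Lambda_1(1)\ge0$, so $\Lambda_0(1)=0$. When $\Lambda_0(1)=0$, replacing $\gamma(\tau)$ by $1-\gamma(T-\tau)$ shows that $\Lambda_0$ and $\Lambda_1$ give the same supremum in the definition of $\Theta$. The assertion now follows from the Main Theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} T. Aubin, \emph{Some Nonlinear Problems in Riemannian Geometry}, Springer, 1998.

\bibitem{Ba} L. Battaglia, Moser--Trudinger inequalities for singular Liouville systems, Math. Z. 282 (2016), 1169--1190.

\bibitem{BM} L. Battaglia and A. Malchiodi, A Moser--Trudinger inequality for the singular Toda system, Bull. Inst. Math. Acad. Sin. (N.S.) 9 (2014), 1--23.

\bibitem{Be} W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality, Ann. of Math. 138 (1993), 213--242.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

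\bibitem{BrM} H. Brezis and F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential Equations 16 (1991), 1223--1253.

\bibitem{CL} E. Carlen and M. Loss, Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$, Geom. Funct. Anal. 2 (1992), 90--104.

\bibitem{CSW} M. Chipot, I. Shafrir and G. Wolansky, On the solutions of Liouville systems, J. Differential Equations 140 (1997), 59--105.

\bibitem{DJLW} W. Ding, J. Jost, J. Li and G. Wang, The differential equation $\Delta u=8\pi-8\pi he^u$ on a compact Riemann surface, Asian J. Math. 1 (1997), 230--248.

\bibitem{F} L. Fontana, Sharp borderline Sobolev inequalities on compact Riemannian manifolds, Comment. Math. Helv. 68 (1993), 415--454.

\bibitem{GJ} J. Garnett and P. Jones, BMO from dyadic BMO, Pacific J. Math. 99 (1982), 351--371.

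\bibitem{JW} J. Jost and G. Wang, Analytic aspects of the Toda system. I. A Moser--Trudinger inequality, Comm. Pure Appl. Math. 54 (2001), 1289--1319.

\bibitem{LL} J. Li and Y. Li, Solutions for Toda systems on Riemann surfaces, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 4 (2005), 703--728.

\bibitem{L} Y. Li, Moser--Trudinger inequality on compact Riemannian manifolds of dimension two, J. Partial Differential Equations 14 (2001), 163--192.

\bibitem{M} J. Moser, A sharp form of an inequality by N. Trudinger, Indiana Univ. Math. J. 20 (1971), 1077--1092.

\bibitem{ORS} H. Ohtsuka, T. Ricciardi and T. Suzuki, Blow-up analysis for an elliptic equation describing stationary vortex flows with variable intensities in 2D-turbulence, J. Differential Equations 249 (2010), 1436--1465.

\bibitem{OS} H. Ohtsuka and T. Suzuki, Mean field equation for the equilibrium turbulence and a related functional inequality, Adv. Differential Equations 11 (2006), 281--304.

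\bibitem{RS} T. Ricciardi and T. Suzuki, Duality and best constant for a Trudinger--Moser inequality involving probability measures, J. Eur. Math. Soc. 16 (2014), 1327--1348.

\bibitem{SS} K. Sawada and T. Suzuki, Derivation of the equilibrium mean field equations of point vortex and vortex filament system, Theoret. Appl. Mech. Japan 56 (2008), 285--290.

\bibitem{SW1} I. Shafrir and G. Wolansky, Moser--Trudinger and logarithmic HLS inequalities for systems, J. Eur. Math. Soc. 7 (2005), 413--448.

\bibitem{SW2} I. Shafrir and G. Wolansky, The logarithmic HLS inequality for systems on compact manifolds, J. Funct. Anal. 227 (2005), 200--226.

\bibitem{STZ} T. Suzuki, R. Takahashi and X. Zhang, Extremal boundedness of a variational functional in point vortex mean field theory associated with probability measures, arXiv preprint, 2014.

\bibitem{W} G. Wang, Moser--Trudinger inequalities and Liouville systems, C. R. Acad. Sci. Paris S\'er. I Math. 328 (1999), 895--900.

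\end{thebibliography}

\end{document}
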